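\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A short proof of the regularity of planar extremal solutions with singular nonlinearity and advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the Dirichlet problem for $-\Delta u+c(x)\cdot\nabla u=\lambda f(u)$, where $f$ is positive, nondecreasing, convex and blows up at a finite level. In dimension two, Luo, Ye and Zhou proved that the extremal solution is regular if the problem is radial, or if $f$ satisfies two further growth conditions. We obtain both theorems from one elementary argument, which needs neither the symmetry nor the growth conditions.
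\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ be a smooth bounded domain and $c$ a smooth vector field on $\overline\Omega$. For $\lambda>0$, we study
\begin{equation}\tag{$P_\lambda$}
\left\{\begin{aligned}
Lu:=-\Delta u+c(x)\cdot\nabla u&=\lambda f(u)&&\text{in }\Omega,\\
u&>0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
under the assumption that, for some $a\in(0,\infty)$,
\begin{equation}\tag{$H$}
f\in C^2([0,a)),\quad f>0,\quad f'\ge0,\quad f''\ge0,\quad \lim_{t\to a^-}f(t)=\infty .
\end{equation}
Replacing $u$ by $u/a$ and $f(t)$ by $f(at)/a$, we take $a=1$ throughout. A solution is called {\it regular} if $u\in C^2(\overline\Omega)$ and $\max u<1$. Let $\lambda^*$ be the supremum of the parameters for which a regular solution exists. The following facts are classical.

\begin{proposition}\label{branch}
We have $0<\lambda^*<\infty$. For each $\lambda\in(0,\lambda^*)$ there is a smallest regular solution $u_\lambda$ of $(P_\lambda)$, and $u_\lambda$ is nondecreasing in $\lambda$.
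\end{proposition}

The {\it extremal solution} is the pointwise limit $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda\le1$. The question is whether it stays away from the level $1$.

\medskip
When $c=0$ and the nonlinearity is instead finite and superlinear on $[0,\infty)$, the extremal solution is bounded for $n\le3$ by Nedev \cite{n}, and for $n\le9$ by Cabr\'e, Figalli, Ros-Oton \& Serra \cite{cfrs}. Under $(H)$, singularities appear much earlier. For $f(u)=(1-u)^{-p}$ with $p>0$, $c=0$ and $\Omega=B_1$, one has $u^*=1-|x|^{2/(p+1)}$ as soon as
$$n\ge 2+\frac{4p}{p+1}+4\sqrt{\frac{p}{p+1}}$$
(see \cite{mp,lyz}). This happens in each dimension $n\ge3$ if $p$ is small. A theorem valid for all $f$ must therefore stop at $n=2$.

\medskip
Luo, Ye \& Zhou \cite[Theorems 1.1 and 1.3]{lyz} proved that $u^*$ is regular for $n=2$ in each of the following cases:
\begin{itemize}
\item[(i)] $\Omega=B_1$, $c=\nabla\gamma$ with $\gamma$ smooth and radial, and $f$ satisfies $(H)$;
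\item[(ii)] $\Omega$ and $c$ are arbitrary, and $f$ satisfies $(H)$ together with
$$\limsup_{t\to1^-}\frac{f(t)}{f'(t)(1-t)\ln^2(1-t)}<1,\qquad
\liminf_{t\to1^-}\frac{f(t)f''(t)}{f'(t)^2}>0.$$
\end{itemize}
For (i), they combine an $L^1$ bound on $f(u)f'(u)$ with the radial test functions of Cabr\'e \& Capella \cite{cc} and Villegas \cite{v}, and then control $u''$ through an auxiliary concave function. For (ii), they use a Hodge type decomposition of $c$ and a Hardy inequality from Cowan \& Ghoussoub \cite{cg}, the change of unknown $v=-\ln(1-u)$, and the Moser--Trudinger inequality.

\medskip
More is now known for $c=0$. Assuming $\int_0^1f=\infty$, Bruera \& Cabr\'e \cite{bc} proved regularity in all smooth bounded planar domains, and Peng \& Villegas \cite{pv} proved it for radial solutions when $2\le n\le6$. The closest recent work is that of Figalli \& Franceschini \cite{ff}. They establish an interior $C^{1,1}$ estimate for planar stable solutions of $-\Delta u=f(u)$, which excludes interior singular points for every $f$ satisfying $(H)$. Their bound on $f(u)$ comes from a delayed ODE for averages of $f(u)$. It is local and uniform in $f$, whereas ours is neither.

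\medskip
We prove the following statement, which contains both (i) and (ii).

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be any smooth bounded domain, let $c$ be any smooth vector field on $\overline\Omega$, and let $f$ satisfy $(H)$. Then $u^*$ is a regular solution of $(P_{\lambda^*})$.
\end{theorem}

Whether regularity holds in this generality was asked in \cite{lyz}, and we know of no earlier answer for general $c$. The results of \cite{lyz} in dimensions $n\ge3$ are not considered here.

\medskip
The idea is to compare $f(m)$, where $m=\max u_\lambda$, with the value of $f$ at a fixed level $s<m$ close to $1$. We show that
\begin{equation}\label{key}
f(m)-f(s)\le 4\lambda^* f(m)\int_{\{u_\lambda>s\}}f'(u_\lambda).
\end{equation}
If $f'(u^*)$ is merely integrable, then $s$ can be chosen so that the right-hand side is at most $f(m)/2$ for every $\lambda$, and the theorem follows. The two estimates leading to this conclusion are obtained by classical methods, credited below. Our contribution is their combination through \eqref{key}. The smallness of the mass of $f'(u)$, measured on balls instead of superlevel sets, is also the regularity criterion of \cite{ff}, where it answers a question of Brezis.

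\medskip
Section 2 gives the integrability of $f'(u^*)$ and, for completeness, the proof of Proposition \ref{branch}. Section 3 gives \eqref{key} and Theorem \ref{main}. From the literature we use only the maximum principle, the $W^{2,p}$ and Schauder theory for the linear Dirichlet problem, and the Sobolev inequality $\|w\|_2\le\|\nabla w\|_1$ for compactly supported Lipschitz functions on $\R^2$ (see \cite{gt}). We write $\|\cdot\|_q$ for the $L^q$ norm, $|E|$ for the measure of a set $E$, and $K=\max_{\overline\Omega}|c|$.

\section{Preliminaries}
Since $f$ is unbounded and $f'$ is nondecreasing, $f'(t)\to\infty$ as $t\to1^-$. We set $f'(1)=\infty$.

The next proof uses Picone's device of dividing by a positive supersolution of the linearized equation, which also underlies the Hardy inequality in \cite{cg}. As in \cite{bv}, the test function is the solution itself. With this choice no decomposition of $c$ is needed.

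\begin{proposition}\label{L1}
We have $f'(u^*)\in L^1(\Omega)$. In particular, $u^*<1$ a.e.
\end{proposition}

\noindent{\bf Proof.} Fix $0<\lambda<\nu<\lambda^*$, and put $u=u_\lambda$ and $\varphi=u_\nu-u+\varepsilon\ge\varepsilon$. By convexity, and since $f'(u)$ is bounded, we have for small $\varepsilon>0$
$$L\varphi=\nu f(u_\nu)-\lambda f(u)\ge(\nu-\lambda)f(0)+\lambda f'(u)(u_\nu-u)\ge\lambda f'(u)\varphi .$$
Multiply by $u^2/\varphi$ and integrate by parts. With $X=u\nabla\varphi/\varphi$, this gives
\begin{align*}
\lambda\int_\Omega u^2f'(u)
&\le\int_\Omega\Big[2\Big(\nabla u+\frac{uc}{2}\Big)\cdot X-|X|^2\Big]
\le\int_\Omega\Big|\nabla u+\frac{uc}{2}\Big|^2\\
&=\int_\Omega uLu+\frac14\int_\Omega|c|^2u^2
\le\lambda\int_\Omega uf(u)+\frac{K^2|\Omega|}{4}.
\end{align*}
Convexity also gives $f(u)\le f(\frac12)+(u-\frac12)f'(u)$. When this is inserted on the right, the terms in $u^2f'(u)$ cancel, and we are left with
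$$\int_\Omega uf'(u)\le\Big(2f(\tfrac12)+\frac{K^2}{2\lambda}\Big)|\Omega|.$$
As $f'(u)\le f'(\frac12)+2uf'(u)$, the norm $\|f'(u_\lambda)\|_1$ stays bounded when $\lambda\uparrow\lambda^*$. We conclude by monotone convergence.\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{branch}.} Call $v\in C^2(\overline\Omega)$ a supersolution if $0\le v<1$ on $\overline\Omega$ and $Lv\ge\lambda f(v)$. Suppose that one exists. Let $v_0=0$, and solve $Lv_{k+1}=\lambda f(v_k)$ with $v_{k+1}=0$ on $\partial\Omega$. By the maximum principle, the $v_k$ increase and lie below every supersolution. By elliptic estimates they converge to a regular solution $u_\lambda$, which also lies below every supersolution.

Let $L\zeta=1$ in $\Omega$ with $\zeta=0$ on $\partial\Omega$, so that $\zeta>0$ in $\Omega$. Then $\zeta/(2\|\zeta\|_\infty)$ is a supersolution for small $\lambda$, whence $\lambda^*>0$. Every regular solution satisfies $\lambda f(0)\zeta\le u<1$, whence $\lambda^*<\infty$. Finally, a regular solution of $(P_\nu)$ is a supersolution for each $\lambda<\nu$. This gives the existence and the monotonicity of $u_\lambda$ on $(0,\lambda^*)$.\hfill$\Box$

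\section{Regularity of $u^*$ in planar domains}
From now on $n=2$. The dimension enters only through the following linear estimate for the area of superlevel sets. Its proof is the truncation method of De Giorgi and Stampacchia (see \cite{s,lu}). For $c=0$ it also follows, with the sharp constant, from Talenti's comparison theorem \cite{t}.

\begin{lemma}\label{level}
Let $M>0$, and let $u\in C^2(\overline\Omega)$ satisfy $Lu\le M$ in $\Omega$ and $u=0$ on $\partial\Omega$. Put $m=\max u$ and $\mu(t)=|\{u>t\}|$. If $0<s<m$ and $4K^2\mu(s)\le1$, then
$$m-t\le4M\mu(t),\qquad\forall\;t\in[s,m).$$
\end{lemma}

\noindent{\bf Proof.} For $t\in[s,m)$, let $w=(u-t)_+$ and
$$A(t)=\int_\Omega w=\int_t^m\mu(\tau)\,d\tau>0 .$$
The Sobolev and Cauchy--Schwarz inequalities give $\|w\|_2\le\|\nabla w\|_1\le\mu(t)^{1/2}\|\nabla w\|_2$. Testing $Lu\le M$ with $w$ and using $K\mu(t)^{1/2}\le\frac12$, we find
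$$\|\nabla w\|_2^2\le MA(t)+K\|w\|_2\|\nabla w\|_2\le MA(t)+\tfrac12\|\nabla w\|_2^2 .$$
Hence
$$A(t)^2\le\mu(t)\|w\|_2^2\le\mu(t)^2\|\nabla w\|_2^2\le2M\mu(t)^2A(t),$$
that is, $\sqrt A\le\sqrt{2M}\,\mu$ on $[s,m)$. Since $A$ is Lipschitz, $A'=-\mu$ a.e.\ and $A(m)=0$,
$$m-t\le\sqrt{2M}\int_t^m\frac{\mu(\tau)}{\sqrt{A(\tau)}}\,d\tau=2\sqrt{2M}\sqrt{A(t)}\le4M\mu(t),$$
as claimed.\hfill$\Box$

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{L1}, $f'(u^*)$ is integrable and the sets $\{u^*>s\}$ decrease to a null set as $s\uparrow1$. We can therefore fix $s\in(0,1)$ such that
\begin{equation}\label{small}
4K^2\,|\{u^*>s\}|\le1\qquad\text{and}\qquad 4\lambda^*\int_{\{u^*>s\}}f'(u^*)\le\frac12 .
\end{equation}
Let $\lambda\in(0,\lambda^*)$, $u=u_\lambda$ and $m=\max u$, and suppose that $m>s$. Since $u\le u^*$, Lemma \ref{level} applies with $M=\lambda^*f(m)$. Taylor's formula, the lemma and Fubini's theorem give in turn
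\begin{align*}
f(m)-f(s)&=(m-s)f'(s)+\int_s^m(m-t)f''(t)\,dt\\
&\le4M\Big[\mu(s)f'(s)+\int_s^m\mu(t)f''(t)\,dt\Big]
=4M\int_{\{u>s\}}f'(u).
\end{align*}
This is \eqref{key}. By \eqref{small} and $u\le u^*$, the last term is at most $f(m)/2$. Thus $f(m)\le2f(s)$, which is also true if $m\le s$. We have proved
$$\|f(u_\lambda)\|_\infty\le2f(s),\qquad\forall\;\lambda\in(0,\lambda^*).$$
As $f$ blows up at $1$, it follows that $\sup_\lambda\max u_\lambda<1$. The $W^{2,p}$ estimates with $p>2$ now bound $u_\lambda$, and hence $f(u_\lambda)$, in $C^1(\overline\Omega)$. The Schauder estimates then bound $u_\lambda$ in $C^{2,1/2}(\overline\Omega)$. So $u_\lambda\to u^*$ in $C^2(\overline\Omega)$, and $u^*$ is a regular solution of $(P_{\lambda^*})$.\hfill$\Box$

\begin{remark}
In the radial case {\rm(i)}, even Lemma \ref{level} can be dispensed with. The iterates $v_k$ are radial, hence so is $u=u_\lambda$, and $-(re^{-\gamma}u')'=\lambda re^{-\gamma}f(u)$. One integration gives $0<-u'(r)\le Cf(m)\,r$ on $(0,1]$, with $C$ depending only on $\gamma$ and $\lambda^*$. If $u(\rho)=s$, then
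$$f(m)-f(s)=\int_0^\rho f'(u)\,|u'|\,dr\le\frac{C}{2\pi}f(m)\int_{\{u>s\}}f'(u),$$
which is \eqref{key} with another constant.
\end{remark}

\end{document}
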